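\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A sharp condition for affine rigidity of composition operators\\ for analytic positive definite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maps that induce bounded composition operators on the reproducing kernel Hilbert space of an analytic positive definite function $\widehat w$ on $\R^d$. We give a single condition on the growth of $\widehat w$ in imaginary directions under which all such maps are affine. For a class of densities containing all even log-concave ones, the condition is necessary as well as sufficient. It follows that one of the three assumptions in a theorem of Ikeda, Ishikawa and Sawano can be deleted, and that a second can be deleted whenever $\widehat w$ has finite order. More precisely, the decay $w(\xi)=O(e^{-a|\xi|\log|\xi|})$ for every $a>0$ suffices by itself, whereas in dimension $d\ge2$ no fixed $a$ does. For every entire $\widehat w$, we also prove that the maps in question are triangular automorphisms of $\C^d$ and that their composition operators are not compact.
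\end{abstract}

\section{Introduction}

This paper asks for which analytic positive definite functions on $\R^d$ only affine maps act boundedly, by composition, on the associated reproducing kernel Hilbert space (RKHS). Ikeda, Ishikawa and Sawano \cite{IIS} proved this rigidity under three assumptions. We replace them by one weaker assumption, and show that it is the exact condition in a large class of kernels. General notation is collected at the end of this section.

We begin with the spaces. A \emph{weight} is a non-negative function $w\in L^1(\R^d)\setminus\{0\}$. With the convention
\[
\widehat h(\xi):=\int_{\R^d}h(x)e^{-ix\cdot\xi}\dd x,
\]
which differs from that of \cite{IIS} by a dilation, the kernel $k(x,x'):=\widehat w(x-x')$ is positive definite. We write $H_w$ for its RKHS. The weight is called \emph{analytic} if $e^{a|\xi|}w\in L^1$ for some $a>0$, and \emph{entire} if this holds for every $a>0$.

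Next come the operators. Let $U\subset\R^d$ be a non-empty open set. A map $f:U\to\R^d$, of which no regularity is assumed, is \emph{admissible} if $h\circ f$ lies in the RKHS of $k|_{U\times U}$ for every $h\in H_w$. By the closed graph theorem, this says that the composition operator $C_f:h\mapsto h\circ f$ is everywhere defined and bounded. Following \cite{IIS}, put
\[
\G(w):=\{A\in{\rm GL}_d(\R): w(A^\top\xi)\ge\lambda w(\xi)\text{ a.e., for some }\lambda>0\}.
\]
The main theorem of \cite{IIS} states that the admissible maps are exactly the maps $Ax+b$ with $A\in\G(w)$, provided that
\begin{enumerate}[label=(\Alph*)]
\item $w(\xi)\le c_ae^{-a|\xi|}$ for every $a>0$;
\item the norms of multiplication by $e^{y\cdot\xi}$ and of its inverse, on the polynomials of degree at most $n$ in $L^2(w)$, grow at most exponentially in $n$, at a rate independent of $y\in\R^d$;
\item $\G(w)$ spans the space ${\rm M}_d(\R)$ of all matrices.
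\end{enumerate}

Our assumption is expressed through the convex function
\[
\Phi(y)=\Phi_w(y):=\log\left(\frac1{\|w\|_{L^1}}\int_{\R^d}\cosh(2y\cdot\xi)\,w(\xi)\dd\xi\right)\in[0,\infty].
\]

\begin{definition}
An analytic weight is \emph{unbalanced} if there are $u,\ell\in\R^d\setminus\{0\}$ and $C\ge0$ such that
\begin{equation}\label{shear}
\Phi\big(e^{\ell\cdot y}u\big)\le\Phi(y)+C\qquad\text{for all }y\in\R^d.
\end{equation}
Otherwise it is \emph{balanced}.
\end{definition}

Thus $w$ is unbalanced when the sublevel sets of $\Phi$ are exponentially long in one direction compared with their width in another. Here is the main result.

\begin{theorem}\label{main}
Let $w$ be a balanced analytic weight and let $U\subset\R^d$ be a non-empty open set. A map $f:U\to\R^d$ is admissible if and only if it is the restriction of a map $x\mapsto Ax+b$ with $A\in\G(w)$ and $b\in\R^d$.
\end{theorem}

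Call a weight $w$ \emph{regular} if there are an even log-concave weight $w_0$ and $a\ge1$ such that
\begin{equation}\label{regular}
a^{-1}w_0(a\xi)\le w(\xi)\le a\,w_0(\xi/a)\quad\text{a.e.}
\end{equation}
Regular weights are analytic, and for them Theorem \ref{main} has a converse.

\begin{theorem}\label{converse}
If $w$ is regular and unbalanced, then some map $f(x)=\theta x+\sin(\ell\cdot x)u$, with $\theta>0$ and $u,\ell\ne0$, is admissible on $\R^d$. Hence, for a regular weight $w$, all admissible maps are affine if and only if $w$ is balanced.
\end{theorem}

The next theorem makes the condition easy to use.

\begin{theorem}\label{criteria}
An entire weight $w$ is balanced in each of the following cases.
\begin{enumerate}[label={\rm(\roman*)}]
\item No subspace of $\R^d$ other than $\{0\}$ and $\R^d$ is invariant under $\G(w)$.
\item $\liminf_{s\to\infty}s^{-1}\log\Phi(sv)=0$ for every $v\ne0$.
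\item For every $a>0$ there is $c_a$ with $w(\xi)\le c_ae^{-a|\xi|\log|\xi|}$ a.e.
\end{enumerate}
On the other hand, for every $d\ge2$ and every fixed $a>0$, there is an even log-concave weight with $w(\xi)\le ce^{-a|\xi|\log|\xi|}$ for which a non-affine map is admissible.
\end{theorem}

Assumption (A) makes $w$ entire, and (C) implies (i). So Theorem \ref{main} contains the main theorem of \cite{IIS}, and (B) is never needed. Case (i) also covers every entire weight on the line and every radial entire weight, with no monotonicity hypothesis. Case (ii) holds whenever $\widehat w$ has finite order, and then (C) is not needed either. In particular, rigidity holds for all compactly supported weights, and for $\exp(-\sum_j|\xi_j|^{p_j})$ with arbitrary $p_j>1$, where (C) fails unless the exponents are equal. The last assertion of Theorem \ref{criteria} shows that (A) alone does not imply rigidity.

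When rigidity fails, a good deal of it survives. Compactness is also ruled out, as it was in \cite{IIS} under (A)--(C).

\begin{theorem}\label{structure}
Let $w$ be any entire weight. There is a decomposition $\R^d=X_1\oplus\dots\oplus X_r$, depending only on $w$, such that every admissible map extends to an entire map $F$ whose components have the form
\begin{equation}\label{triangular}
F_j(z)=A_jz_j+g_j(z_1,\dots,z_{j-1})\qquad(z_j\in X_j\otimes\C,\ 1\le j\le r),
\end{equation}
with $A_j\in{\rm GL}(X_j)$, $g_j$ entire and $g_1$ constant. In particular, $F$ is an automorphism of $\C^d$ with constant Jacobian determinant. The composition operator is not compact.
\end{theorem}

We do not characterize rigidity among all analytic weights. Section \ref{sec:example} exhibits two weights with the same $\Phi$, exactly one of which is rigid, so no condition on $\Phi$ can do that. However, Theorem \ref{main} is the best possible statement in terms of the growth class of $\Phi$ (Corollary \ref{optimal}).

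Let us place these results among earlier ones. Rigidity is known for the Paley--Wiener space \cite{CCG}, for the class of band-limited functions of several variables \cite{Leb}, for the Fock space \cite{CMS} and for the Gaussian kernel \cite{GAJKR}. See \cite{HHT} for recent work on Paley--Wiener spaces and further references, and \cite{CMPSW} for general kernel criteria for boundedness and compactness. The closest work after \cite{IIS} is that of Ishikawa, which uses holomorphic dynamics. In \cite{I1} he proved rigidity for every quasi-Banach space of entire functions of one variable that contains a non-constant function. So the affineness in Theorem \ref{main} is not new for $d=1$. In two variables he treated polynomial automorphisms, under an analogue of (C). In \cite{I2} he obtained rigidity in every dimension, assuming a non-degeneracy condition on jets and assuming that each map $aV$, with $0<a<1$ and $V\in{\rm SU}(d)$, induces a bounded weighted composition operator with a zero-free multiplier. That theorem concerns more general spaces and operators than ours, but, like (C), it requires a large supply of bounded linear symbols. Theorem \ref{main} requires none. We know of no earlier necessary and sufficient condition of this kind, and of no earlier non-affine admissible map for an entire weight.

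The proofs run as follows. An admissible map extends to an entire map $F$; this step, and the treatment of affine maps, are taken from \cite{IIS}. The standard device of testing the adjoint on kernel functions, as in \cite{CMS}, then shows that $F$ almost preserves the tube over each sublevel set of $\Phi$. Hence the Jacobian of $F$ is bounded on these tubes, uniformly, when measured in the norms that the sublevel sets define. The key step is Lemma \ref{growth}. It says that a non-constant entire map that is bounded on tubes grows exponentially in all norms at once, with one fixed vector as a witness. Applied to a derivative of $F$, it yields \eqref{shear}. For the converse, we place $H_w$ between two weighted Bergman spaces on tubes and change variables.

\paragraph{Notation.}
We write $z=x+iy$ for points of $\C^d$, and $z\cdot\xi=\sum_jz_j\xi_j$ for the bilinear product. The standard basis is $\bb_1,\dots,\bb_d$, and $J_F$ is the Jacobian matrix of $F$. For $\Omega\subset\R^d$, put $\X(\Omega):=\R^d+i\Omega$. The Legendre transform of $Q$ is $Q^*(p):=\sup_\xi(p\cdot\xi-Q(\xi))$. The letters $c,C$ denote constants that may change from line to line. References to parts of \cite{IIS} follow its arXiv version.

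\section{Preliminaries}

From now on, all weights are analytic.

\subsection{The growth function of a positive definite function}

The function $\Phi$ is even, convex by H\"older's inequality, and lower semicontinuous by Fatou's lemma. It is finite near the origin, and $\Phi(0)=0$. Therefore
\begin{equation}\label{scale}
\Phi(sy)\le|s|\,\Phi(y)\qquad(0<|s|\le1).
\end{equation}
Since $y\mapsto\int|y\cdot\xi|w(\xi)\dd\xi$ is a norm, Jensen's inequality and $\log\cosh s\ge|s|-\log2$ give
\begin{equation}\label{coercive}
\Phi(y)\ge c|y|-\log2,\qquad c>0.
\end{equation}
Let $\Omega$ be the interior of $\{\Phi<\infty\}$. The weight is entire exactly when $\Omega=\R^d$.

For $t\ge1$, the set $\Omega_t:=\{\Phi\le t\}$ is a compact, convex, symmetric neighbourhood of $0$. By \eqref{scale},
\begin{equation}\label{nested}
\Omega_{t+C}\subset(1+C)\Omega_t\qquad(t\ge1,\ C\ge0).
\end{equation}
Let $\Omega_t^\circ\subset\R^d$ be the polar set, and define a norm on $\C^d$ by
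\[
N_t(v):=\max_{\lambda\in\Omega_t^\circ}|\lambda\cdot v|.
\]
Its unit ball in $\R^d$ is $\Omega_t$, and $N_t(\re v),N_t(\im v)\le N_t(v)$. The norms are non-increasing in $t$. If $w$ is entire, every bounded set lies in some $\Omega_t$, so $N_t(v)\to0$ for each $v$. For a real matrix $B$ we write $N_t(B):=\max_{v\in\Omega_t}N_t(Bv)$.

Two growth functions $\Phi_1,\Phi_2$ are \emph{equivalent} if $\Phi_1(y)\le\Phi_2(ay)+C$ and $\Phi_2(y)\le\Phi_1(ay)+C$ for some $a\ge1$, some $C$ and all $y$.

\begin{lemma}\label{basic}
\begin{enumerate}[label={\rm(\alph*)}]
\item A balanced weight is entire.
\item Balance depends only on the equivalence class of $\Phi$.
\item Suppose that \eqref{shear} holds, and put $p_t:=\max_{y\in\Omega_t}\ell\cdot y$. Then $N_t(u)\le(1+C)e^{-p_t}$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w$ is not entire, the convex set $\{\Phi<\infty\}$ is not all of $\R^d$. So there is $\ell\ne0$ with $\ell\cdot y\le1$ on this set. Take $u\ne0$ with $\Phi(eu)<\infty$. Then \eqref{shear} holds with $C=\Phi(eu)$.

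(b) If $\Phi_1$ satisfies \eqref{shear} and $\Phi_2$ is equivalent to it, then
\[
\Phi_2(e^{\ell\cdot y/a}u/a)\le\Phi_1(e^{\ell\cdot y/a}u)+C\le\Phi_1(y/a)+2C\le\Phi_2(y)+3C .
\]

(c) By \eqref{shear} and \eqref{nested}, $e^{p_t}u\in\Omega_{t+C}\subset(1+C)\Omega_t$.
\end{proof}

\subsection{The space and its composition operators}

Put $\ee_z(\xi):=e^{iz\cdot\xi}$. The space $H_w$ consists of the functions
\[
h_g(x):=\int g\,\ee_x\,w\dd\xi\qquad(g\in L^2(w)),\qquad\|h_g\|=\|g\|_{L^2(w)}.
\]
Indeed, $g\mapsto h_g$ is injective, and $k(x,\cdot)=h_{\ee_{-x}}$ has the reproducing property. Equivalently, $H_w$ consists of the functions $h(x)=\int\phi(\xi)e^{ix\cdot\xi}\dd\xi$ for which
\begin{equation}\label{norm}
\|h\|^2=\int|\phi|^2w^{-1}\dd\xi<\infty,
\end{equation}
where $0/0=0$ and $s/0=\infty$ for $s>0$. By the Riemann--Lebesgue lemma, each $h\in H_w$ vanishes at infinity. In other words, $\ee_x\to0$ weakly in $L^2(w)$ as $|x|\to\infty$.

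We have
\begin{equation}\label{diagonal}
\|\ee_z\|_{L^2(w)}^2+\|\ee_{\bar z}\|_{L^2(w)}^2=2\|w\|_{L^1}\,e^{\Phi(\im z)}.
\end{equation}
Hence $z\mapsto\ee_z$ is a holomorphic map $\X(\Omega)\to L^2(w)$, with $\partial_j\ee_z=i\xi_j\ee_z$, and every $h\in H_w$ extends holomorphically to $\X(\Omega)$.

The RKHS of $k|_{U\times U}$ is the space of restrictions of elements of $H_w$, with the quotient norm \cite{Aron}. By analyticity, restriction is injective and hence unitary. So for an admissible $f$ we may regard $C_f$ as a bounded operator on $H_w$. Transport it to $L^2(w)$ by $g\mapsto h_g$, and let $K_f$ be its transpose with respect to the bilinear form $\int g_1g_2w\dd\xi$. Then $K_f$ is bounded, and
\begin{equation}\label{Kf}
K_f\ee_x=\ee_{f(x)}\qquad(x\in U).
\end{equation}

\section{Main results}

\subsection{Boundedness for affine maps}

The following is the criterion of \cite[Section 3.1]{IIS}. We include the proof because our weights need not be bounded.

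\begin{proposition}\label{affine}
The map $f(x)=Ax+b$ is admissible on $U$ if and only if $A\in\G(w)$.
\end{proposition}

\begin{proof}
If $f$ is admissible, then $C_fh=h\circ f$ on all of $\R^d$ by analyticity. The matrix $A$ is then invertible: otherwise, for $h$ with $h(b)\ne0$, the function $h\circ f$ would not vanish at infinity. For invertible $A$, a change of variables in \eqref{norm} gives
\[
\|h\circ f\|^2=|\det A|^{-1}\int\frac{|\phi(\xi)|^2}{w(A^\top\xi)}\dd\xi .
\]
This is at most $C\|h\|^2$ for some $C$ and all $h\in H_w$ exactly when $A\in\G(w)$.
\end{proof}

\subsection{Affineness of entire maps}

In the rest of this section $w$ is entire. An entire map $F:\C^d\to\C^d$ is called \emph{controlled} if $F(\R^d)\subset\R^d$ and, for some $C\ge0$,
\begin{equation}\label{control}
\Phi(\im F(z))\le\Phi(\im z)+C\qquad\text{for all }z.
\end{equation}
Section \ref{sec:continuation} shows that admissible maps have controlled extensions. Here we prove the following.

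\begin{theorem}\label{affineness}
If $w$ is balanced, every controlled map is affine.
\end{theorem}

We first bound the Jacobian.

\begin{lemma}\label{jacobian}
Let $F$ be controlled. There is $\kappa$ such that
\[
N_t(J_F(z)v)\le\kappa N_t(v)\qquad\text{whenever }t\ge1,\ v\in\R^d,\ \im z\in\tfrac12\Omega_t.
\]
\end{lemma}

\begin{proof}
Let $v\in\Omega_t$ and $\lambda\in\Omega_t^\circ$, and put $g(\zeta):=\lambda\cdot F(z+\zeta v)$. For $|\zeta|\le\frac12$ we have $\im(z+\zeta v)\in\Omega_t$. So $|\im g(\zeta)|\le1+C$ by \eqref{control} and \eqref{nested}. The formula
\[
g'(0)=\frac{2i}{\pi}\int_0^{2\pi}\im g\big(\tfrac12e^{i\theta}\big)\,e^{-i\theta}\dd\theta
\]
gives $|\lambda\cdot J_F(z)v|\le4(1+C)=:\kappa$.
\end{proof}

The next lemma is the key step. What matters is that $u$ and $\ell$ do not depend on the norm.

\begin{lemma}\label{growth}
Let $G:\C^d\to\C^d$ be a non-constant entire map that is bounded on $\{|\im z|\le R\}$ for every $R$. There are $u\in\C^d\setminus\{0\}$ and $\ell\in\R^d\setminus\{0\}$ such that, for every norm $N$ on $\C^d$ and every $y\in\R^d$,
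\[
e^{|\ell\cdot y|}N(u)\le\max_{\pm}\,\sup_{x\in\R^d}N(G(x\pm iy)).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $u$.} Let $\widehat G$ be the Fourier transform of $G|_{\R^d}$, a vector-valued tempered distribution, and let $\Sigma$ be its support. If $\Sigma\subset\{0\}$, then $G|_{\R^d}$ is a bounded polynomial and $G$ is constant. So $\Sigma\not\subset\{0\}$. For open $O\subset\R^d\setminus\{0\}$, consider the subspace
\[
W(O):=\{\widehat G(\varphi):\varphi\in C_c^\infty(O)\}\subset\C^d.
\]
It is non-zero exactly when $O$ meets $\Sigma$. Among the sets $O$ that meet $\Sigma$, fix one with $\dim W(O)$ minimal, and fix $u\in W(O)\setminus\{0\}$. By minimality, $W(O')=W(O)$ for every open $O'\subset O$ that meets $\Sigma$.

Let $E\ne\{0\}$ be the real span of $\Sigma\cap O$, and let $\ell_1,\dots,\ell_m\in\Sigma\cap O$ be a basis of $E$. Choose $\delta>0$ with
\[
\max_j|\ell_j\cdot\eta|\ge3\delta|\eta|\qquad(\eta\in E).
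\]
For each $j$, the previous paragraph provides $\varphi_j\in C_c^\infty(O)$, supported within distance $\delta$ of $\ell_j$, such that $\widehat G(\varphi_j)=u$.

\emph{Step 2: localization in frequency.} Take $\chi\in C_c^\infty(O)$ equal to $1$ on the supports of all the $\varphi_j$, and put
\[
G_0(z):=(2\pi)^{-d}\int_{\R^d}G(z+x)\widehat\chi(x)\dd x .
\]
Then $G_0$ is entire, $\widehat{G_0}=\chi\widehat G$, and for every norm $N$,
\begin{equation}\label{G0}
\sup_xN(G_0(x+iy))\le\|\widehat\chi\|_{L^1}\sup_xN(G(x+iy)).
\end{equation}
The distribution $\widehat{G_0}$ has compact support contained in $E$. For $v\in E^\perp$ and $n$ larger than its order, we therefore have $(v\cdot\xi)^n\widehat{G_0}=0$, that is, $\partial_v^nG_0=0$. For real $x$, the function $s\mapsto G_0(x+sv)$ is thus a bounded polynomial on $\R$, hence constant. So $\partial_vG_0=0$ on $\R^d$, and then on $\C^d$. Consequently
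\[
G_0(x+iy)=G_0(x+i\eta),
\]
where $\eta$ is the orthogonal projection of $y$ onto $E$.

\emph{Step 3: the estimate.} Replacing $y$ by $-y$ if necessary, choose $j$ with $\ell_j\cdot\eta\le-3\delta|\eta|$, and put $\psi(\xi):=e^{\eta\cdot\xi}\varphi_j(\xi)$. The Fourier transform of $G_0(\cdot+i\eta)$ is $e^{-\eta\cdot\xi}\widehat{G_0}$. Hence
\[
u=\widehat{G_0}(\varphi_j)=\int G_0(x+i\eta)\widehat\psi(x)\dd x=\int G_0(x+iy)\widehat\psi(x)\dd x .
\]
On the support of $\varphi_j$ we have $\eta\cdot\xi\le-2\delta|\eta|$, so
\[
\|\widehat\psi\|_{L^1}\le C\max_{|\alpha|\le d+1}\|\partial^\alpha\psi\|_{L^1}\le C(1+|\eta|)^{d+1}e^{-2\delta|\eta|}\le Ce^{-\delta|\eta|}.
\]
With \eqref{G0}, this gives $e^{\delta|\eta|}N(u)\le C\sup_xN(G(x+iy))$, where $C$ is independent of $N$ and $y$. Finally, fix $\ell\in E$ with $|\ell|=\delta$. Then $|\ell\cdot y|=|\ell\cdot\eta|\le\delta|\eta|$, and the lemma holds with $u/C$ in place of $u$.
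\end{proof}

\begin{proof}[Proof of Theorem \ref{affineness}]
Suppose that $F$ is controlled and not affine. Then $G:=\partial_jF$ is non-constant for some $j$. By Lemma \ref{jacobian},
\[
N_t(G(z))\le\kappa N_t(\bb_j)\le\kappa N_1(\bb_j)=:\kappa'\qquad(t\ge1,\ \im z\in\tfrac12\Omega_t).
\]
Every bounded set lies in some $\frac12\Omega_t$, so Lemma \ref{growth} applies to $G$. Taking $N=N_t$, we get
\[
e^{\ell\cdot y/2}N_t(u)\le\kappa'\qquad(t\ge1,\ y\in\Omega_t).
\]
Let $u'$ be a non-zero vector among $\re u/\kappa'$ and $\im u/\kappa'$. Then $y\in\Omega_t$ implies $e^{\ell\cdot y/2}u'\in\Omega_t$. The choice $t=\Phi(y)+1$ gives $\Phi(e^{\ell\cdot y/2}u')\le\Phi(y)+1$ for all $y$. So $w$ is unbalanced.
\end{proof}

\subsection{Triangular form of entire maps}\label{sec:triangular}

Define
\[
\mathcal A:=\Big\{B\in{\rm M}_d(\R):\limsup_{t\to\infty}N_t(B)<\infty\Big\},\qquad
\mathcal I:=\Big\{B\in{\rm M}_d(\R):\lim_{t\to\infty}N_t(B)=0\Big\}.
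\]
Then $\mathcal A$ is an algebra and $\mathcal I$ is a two-sided ideal in it. The spectral radius of $B$ is at most $N_t(B)$ for every $t$, so every element of $\mathcal I$ is nilpotent. By Engel's theorem \cite[\S3.3]{Hum}, a Lie algebra of nilpotent matrices is strictly upper triangular in some basis. Thus every product of $d$ elements of $\mathcal I$ vanishes.

Put $V_0:=\R^d$, and let $V_j$ be the span of $\mathcal IV_{j-1}$. We obtain a flag
\[
\R^d=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_r=\{0\}
\]
of $\mathcal A$-invariant subspaces. Fix complements $X_j$ with $V_{j-1}=X_j\oplus V_j$.

\begin{proposition}\label{triprop}
Every controlled map $F$ has the form \eqref{triangular}, with real linear maps $A_j$ of $X_j$. If $\det J_F(0)\ne0$, then all $A_j$ are invertible, and $F$ is an automorphism of $\C^d$ with constant Jacobian determinant.
\end{proposition}

\begin{proof}
By Lemma \ref{jacobian}, $J_F(0)\in\mathcal A$. Fix $x\in\R^d\setminus\{0\}$ and take $t$ so large that $N_t(x)<\frac12$. For $v\in\Omega_t$ and $\lambda\in\Omega_t^\circ$, the function
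\[
\zeta\mapsto\lambda\cdot\big(J_F(\zeta x)-J_F(0)\big)v
\]
vanishes at $0$ and is bounded by $2\kappa$ on the disc $|\zeta|\le1/(2N_t(x))$. The Schwarz lemma at $\zeta=1$ gives
\[
N_t\big(J_F(x)-J_F(0)\big)\le4\kappa N_t(x)\longrightarrow0\qquad(t\to\infty).
\]
So $J_F(x)-J_F(0)\in\mathcal I$. Hence $J_F(x)$ preserves the flag and induces on $V_{j-1}/V_j\cong X_j$ a map $A_j$ that does not depend on $x$. This means that $\partial F_j/\partial z_j=A_j$ and $\partial F_j/\partial z_i=0$ for $i>j$, on $\R^d$ and therefore on $\C^d$. This is \eqref{triangular}. In particular $\det J_F\equiv\prod_j\det A_j$. If this number is non-zero, the equation $F(z)=z'$ is solved uniquely and holomorphically for $z_1,\dots,z_r$ in turn.
\end{proof}

\subsection{Analytic continuation and the proofs of Theorems \ref{main} and \ref{structure}}\label{sec:continuation}

The continuation argument below is that of \cite[Section 3.3]{IIS}, adapted to integrable weights.

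\begin{proposition}\label{continuation}
Every admissible $f:U\to\R^d$ is the restriction of a controlled map $F$, and $K_f\ee_z=\ee_{F(z)}$ for all $z\in\C^d$.
\end{proposition}

\begin{proof}
The map $\Psi(z):=K_f\ee_z$ is entire with values in $L^2(w)$, and $\Psi(x)=\ee_{f(x)}$ on $U$ by \eqref{Kf}.

We first show that $f$ is smooth. For real $p,q$, the quantity
\[
\|\ee_p-\ee_q\|^2=2\int\big(1-\cos((p-q)\cdot\xi)\big)w(\xi)\dd\xi
\]
is a continuous function of $p-q$ that is positive away from $0$ and has a positive limit at infinity. So $p\mapsto\ee_p$ is a homeomorphism onto its image, and $f$ is continuous. Fix $x_0\in U$ and put $p_0=f(x_0)$. The differential $v\mapsto i(v\cdot\xi)\ee_{p_0}$ of $p\mapsto\ee_p$ is injective. It therefore has a bounded real-linear left inverse $P:L^2(w)\to\R^d$. The map $\rho(p):=P\ee_p$ is a diffeomorphism near $p_0$, and $f=\rho^{-1}\circ P\circ\Psi$ near $x_0$. Thus $f$ is smooth.

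Now consider the entire $L^1(w)$-valued functions
\[
\Theta_j(z):=-i\,\partial_j\Psi(z)\,\overline{\Psi(\bar z)}.
\]
For $x\in U$ we have $\Theta_j(x)=\partial_jf(x)\cdot\xi$, which belongs to the $d$-dimensional space spanned by $\xi_1,\dots,\xi_d$. Apply the identity theorem in the quotient of $L^1(w)$ by this space. It gives $\Theta_j(z)=G_j(z)\cdot\xi$ for all $z$, where $G_j:\C^d\to\C^d$ is entire and $G_j=\partial_jf$ on $U$. The relations $\partial_iG_j=\partial_jG_i$ hold on $U$, and hence everywhere. So there is an entire $F$ with $\partial_jF=G_j$ and $F(x_0)=f(x_0)$.

On a real ball around $x_0$ we have $F=f$. By the identity theorem, $F(\bar z)=\overline{F(z)}$ and $\Psi(z)=\ee_{F(z)}$ for all $z$. Since $p\mapsto\ee_p$ is injective, $F=f$ on all of $U$. Finally, add the inequalities $\|\ee_{F(z)}\|^2\le\|K_f\|^2\|\ee_z\|^2$ for $z$ and $\bar z$. By \eqref{diagonal}, the result is \eqref{control} with $C=2\log\|K_f\|$.
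\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}(a), $w$ is entire. An admissible map is then affine by Proposition \ref{continuation} and Theorem \ref{affineness}. Proposition \ref{affine} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $F$ be the controlled extension of an admissible map $f$. It has the form \eqref{triangular} by Proposition \ref{triprop}. Suppose that some $A_j$ is singular. Take the largest such $j$, and a non-zero $v\in\ker A_j$. For $s\in\R$, put $x_1=\dots=x_{j-1}=0$ and $x_j=sv$, and solve successively for real $x_{j+1},\dots,x_r$ so that the resulting point $x(s)$ satisfies $F(x(s))=F(0)$. As $s\to\infty$, we have $\ee_{x(s)}\to0$ weakly, while $K_f\ee_{x(s)}=\ee_{F(0)}\ne0$. This is impossible. So all $A_j$ are invertible.

Lastly, $\ee_x\to0$ weakly as $|x|\to\infty$, but $\|K_f\ee_x\|^2=\|\ee_{F(x)}\|^2=\|w\|_{L^1}$. Hence $K_f$ is not compact, and neither is $C_f$.
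\end{proof}

\section{Boundedness for special positive definite functions}

\subsection{Criteria for balance}

\begin{proof}[Proof of cases {\rm(i)--(iii)} of Theorem \ref{criteria}]
Let $w$ be entire, and suppose that \eqref{shear} holds. We show that none of the three conditions can hold.

(i) In Lemma \ref{basic}(c) we have $p_t\to\infty$. Therefore
\begin{equation}\label{rankone}
N_t(u\ell^\top)=p_tN_t(u)\le(1+C)p_te^{-p_t}\longrightarrow0,
\end{equation}
and $u\ell^\top\in\mathcal I$. So the subspace $V_1$ of Section \ref{sec:triangular} is neither $\{0\}$ nor $\R^d$. If $A\in\G(w)$, then $z\mapsto Az$ is controlled by Propositions \ref{affine} and \ref{continuation}, and $A\in\mathcal A$ by Lemma \ref{jacobian}. Thus $V_1$ is invariant under $\G(w)$, and (i) fails.

(ii) By \eqref{shear} and \eqref{coercive}, $\Phi(s\ell)\ge c|u|e^{s|\ell|^2}-C$. So (ii) fails for $v=\ell$.

(iii) For $b>0$ we have $\sup_{r>0}(br-ar\log r)=ae^{b/a-1}$. Under (iii), the choice $b=2|y|+1$ gives
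\[
\int\cosh(2y\cdot\xi)w(\xi)\dd\xi\le c_a\exp\big(ae^{(2|y|+1)/a-1}\big)\int e^{-|\xi|}\dd\xi .
\]
Hence $\limsup_{s\to\infty}s^{-1}\log\Phi(sv)\le2|v|/a$ for every $a$. So (iii) implies (ii), which fails.
\end{proof}

\subsection{Norm estimates for log-concave weights}

In this subsection $w=e^{-Q}$ is an even log-concave weight, not necessarily entire. After a change on a null set, $Q:\R^d\to(-\infty,\infty]$ is even, convex and lower semicontinuous, so $Q^{**}=Q$. As $w\ne0$, the function $Q$ is bounded near $0$. As $w$ is integrable, $Q(\xi)\ge c|\xi|-C$ with $c>0$. It follows that $w$ is analytic and that $Q^*$ is bounded near $0$. Also $Q^*\ge-Q(0)$.

\begin{lemma}\label{legendre}
We have $\frac12Q^*(2y)-C\le\Phi(y)\le\frac12Q^*(4y)+C$.
\end{lemma}

\begin{proof}
By evenness, $e^{\Phi(y)}$ is a constant multiple of $\int e^{2y\cdot\xi-Q(\xi)}\dd\xi$. The upper bound follows from
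\[
2y\cdot\xi-Q(\xi)\le\tfrac12Q^*(4y)-\tfrac12Q(\xi).
\]
For the lower bound, fix $\xi$ and integrate only over the points $(\xi+\eta)/2$, where $\eta$ runs through a ball centred at $0$ on which $Q$ is bounded. The mean of $e^{y\cdot\eta}$ over this ball is at least $1$. Convexity of $Q$ thus gives $e^{\Phi(y)}\ge c\,e^{y\cdot\xi-Q(\xi)/2}$. Take the supremum over $\xi$.
\end{proof}

We use the Paley--Wiener theorem for tubes \cite[Chapter III, Theorem 2.3]{SW} in the following form. If $D\subset\R^d$ is open and convex, $h$ is holomorphic on $\X(D)$, and $\sup_{y\in D}\int|h(x+iy)|^2\dd x<\infty$, then $h(z)=\int\phi(\xi)e^{iz\cdot\xi}\dd\xi$ for some $\phi$, and
\begin{equation}\label{plancherel}
\int|h(x+iy)|^2\dd x=(2\pi)^d\int|\phi(\xi)|^2e^{-2y\cdot\xi}\dd\xi\qquad(y\in D).
\end{equation}
The next lemma is a rough form, in several variables, of a type of estimate known in sharp form in one variable \cite{LY}.

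\begin{lemma}\label{bergman}
\begin{enumerate}[label={\rm(\alph*)}]
\item If $h\in H_w$, then $\int_{\X(\Omega)}|h|^2e^{-3\Phi(y)}\dd x\dd y\le C\|h\|^2$.
\item If $h$ is holomorphic on $\X(4\Omega)$ and $\int_{\X(4\Omega)}|h|^2e^{-\Phi(y/4)}\dd x\dd y<\infty$, then $h|_{\R^d}\in H_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{legendre}, $w(\xi)e^{-2y\cdot\xi}\le e^{Q^*(2y)}\le Ce^{2\Phi(y)}$. Plancherel's theorem and \eqref{norm} then give $\int|h(x+iy)|^2\dd x\le Ce^{2\Phi(y)}\|h\|^2$ for $y\in\Omega$. By \eqref{coercive}, $e^{-\Phi}$ is integrable.

(b) The function $\Phi$ is locally bounded on $\Omega$. By the sub-mean value property, $\int|h(x+iy)|^2\dd x$ is locally bounded for $y\in4\Omega$. Apply the Paley--Wiener theorem to the relatively compact convex open subsets of $4\Omega$ that contain $0$. We obtain a single $\phi$ for which \eqref{plancherel} holds throughout $4\Omega$. By the hypothesis and the evenness of $\Phi$,
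\[
\int|\phi(\xi)|^2L(\xi)\dd\xi<\infty,\qquad L(\xi):=\int_{\R^d}e^{2y\cdot\xi-\Phi(y/4)}\dd y .
\]
Here we used that $\Phi(y/4)=\infty$ almost everywhere outside $4\Omega$.

Fix $p$ with $Q^*(p)<\infty$, and let $y=(p+q)/2$, where $q$ runs through a ball centred at $0$ on which $Q^*$ is bounded. Lemma \ref{legendre}, convexity and $Q^*\ge-Q(0)$ give
\[
\Phi(y/4)\le\tfrac12Q^*(y)+C\le\tfrac14Q^*(p)+C\le Q^*(p)+C.
\]
Hence $L(\xi)\ge c\,e^{p\cdot\xi-Q^*(p)}$, with $c>0$ independent of $p$ and $\xi$. The supremum over $p$ yields $L\ge ce^Q=c/w$. Now \eqref{norm} shows that $h\in H_w$.
\end{proof}

\begin{proposition}\label{sufficient}
Let $F:\X(\Omega)\to\C^d$ be holomorphic and injective, with $F(\R^d)\subset\R^d$ and $\inf|\det J_F|>0$. If \eqref{control} holds on $\X(\Omega)$, then $f(x):=\frac13F(x/4)$ is admissible on $\R^d$.
\end{proposition}

\begin{proof}
The formula defines $f$ on $\X(4\Omega)$. By \eqref{scale} and \eqref{control},
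\[
3\Phi(\im f(z))\le\Phi(y/4)+C.
\]
Moreover $\im f(z)\in\frac13\{\Phi<\infty\}\subset\Omega$. For $h\in H_w$, the function $h\circ f$ is therefore holomorphic on $\X(4\Omega)$, and
\begin{align*}
\int_{\X(4\Omega)}|h\circ f|^2e^{-\Phi(y/4)}\dd x\dd y
&\le C\int_{\X(4\Omega)}|h\circ f|^2e^{-3\Phi(\im f)}|\det J_f|^2\dd x\dd y\\
&\le C\int_{\X(\Omega)}|h|^2e^{-3\Phi(y)}\dd x\dd y .
\end{align*}
Both parts of Lemma \ref{bergman} together give $h\circ f\in H_w$.
\end{proof}

Combined with Theorem \ref{structure} and Propositions \ref{triprop} and \ref{continuation}, this describes all admissible maps up to fixed dilations.

\begin{corollary}
Let $w$ be even, log-concave and entire. Every admissible map extends to a controlled map $F$ with $\det J_F(0)\ne0$. Conversely, for every such $F$, the map $x\mapsto\frac13F(x/4)$ is admissible.
\end{corollary}

\subsection{Non-affine maps with bounded composition operators}

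\begin{proof}[Proof of Theorem \ref{converse}]
First let $w$ be even and log-concave, and let $u,\ell$ satisfy \eqref{shear}. Since $\Phi$ is even, $\Phi(e^{|\ell\cdot y|}u)\le\Phi(y)+C$. For $0<\varepsilon\le\frac12$, put
\begin{equation}\label{sine}
F(z):=\tfrac12z+\varepsilon\sin(\ell\cdot z)\,u .
\end{equation}
Then $\im F(z)=\frac12y+\varepsilon\cos(\ell\cdot x)\sinh(\ell\cdot y)u$. By convexity and \eqref{scale},
\[
\Phi(\im F(z))\le\tfrac12\Phi(y)+\tfrac12\Phi(e^{|\ell\cdot y|}u)\le\Phi(y)+C .
\]

To check the other hypotheses of Proposition \ref{sufficient}, put $\sigma(\zeta):=\frac12\zeta+\varepsilon(\ell\cdot u)\sin\zeta$. Then
\[
\ell\cdot F(z)=\sigma(\ell\cdot z),\qquad\det J_F(z)=2^{1-d}\sigma'(\ell\cdot z).
\]
We claim that, for a suitable $\varepsilon$, we have $\re\sigma'\ge\frac14$ on the convex set $S:=\{\ell\cdot z:z\in\X(\Omega)\}$. If $\ell\cdot u=0$, every $\varepsilon$ works. If $\ell\cdot u\ne0$, Lemma \ref{basic}(c) gives
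\[
0<|\ell\cdot u|\le p_tN_t(u)\le(1+C)p_te^{-p_t},
\]
so $p_t$ is bounded in $t$. Then $S$ lies in a horizontal strip of finite width, on which $\cos\zeta$ is bounded, and any small $\varepsilon$ works.

Thus $|\det J_F|$ is bounded below on $\X(\Omega)$, and $\sigma$ is injective on $S$. If $F(z)=F(z')$ with $z,z'\in\X(\Omega)$, it follows that $\ell\cdot z=\ell\cdot z'$, and then $z=z'$ by \eqref{sine}. So $\frac13F(x/4)$ is admissible, and it has the required form.

Now let $w$ satisfy \eqref{regular}. Then $\Phi_w$ and $\Phi_{w_0}$ are equivalent, so $w_0$ is unbalanced by Lemma \ref{basic}(b). Let $f_0$ be the map just constructed for $w_0$. By \eqref{norm} and \eqref{regular}, the dilation $h\mapsto h(\cdot/a)$ maps $H_w$ into $H_{w_0}$, and also maps $H_{w_0}$ into $H_w$. Hence $f(x):=a^{-1}f_0(x/a)$ is admissible for $w$. The last sentence of the theorem now follows from Theorem \ref{main}.
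\end{proof}

By Lemma \ref{basic}(a), a regular weight that is not entire, such as $e^{-|\xi|}$, always has non-affine admissible maps. We also obtain the optimality mentioned in the introduction.

\begin{corollary}\label{optimal}
An analytic weight $w$ is balanced if and only if, for every analytic weight $w_1$ with $\Phi_{w_1}$ equivalent to $\Phi_w$, all admissible maps for $w_1$ are affine.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{basic}(b) and Theorem \ref{main}. For the other, let $w$ be unbalanced and put $Q:=\Phi_w^*$. By \eqref{coercive}, $Q$ is finite near $0$. Since $\Phi_w$ is bounded near $0$, we have $Q(\xi)\ge c|\xi|-C$. So $w_1:=e^{-Q}$ is an even log-concave weight, and $Q^*=\Phi_w$. Lemma \ref{legendre} and \eqref{scale} give
\[
\Phi_w(y)-C\le\Phi_{w_1}(y)\le\Phi_w(4y)+C.
\]
Thus the growth functions are equivalent and $w_1$ is unbalanced. Apply Theorem \ref{converse}.
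\end{proof}

\subsection{Tensor products}

For products, balance reduces to a comparison of functions of one variable.

\begin{corollary}
Let $w(\xi)=w_1(\xi_1)\cdots w_d(\xi_d)$, where the $w_j$ are even entire weights on $\R$. Then $w$ is unbalanced if and only if there are $i\ne j$ and $\varepsilon,\delta,C>0$ with
\[
\Phi_{w_i}(\varepsilon e^{\delta s})\le\Phi_{w_j}(s)+C\qquad(s\ge0).
\]
If the $w_j$ are also log-concave, this is exactly the condition for a non-affine admissible map to exist.
\end{corollary}

\begin{proof}
We have $\Phi(y)=\sum_j\Phi_{w_j}(y_j)$, with non-negative terms. The displayed inequality therefore gives \eqref{shear} with $u=\varepsilon\bb_i$ and $\ell=\delta\bb_j$. Conversely, given \eqref{shear}, choose $i,j$ with $u_i\ell_j\ne0$ and take $y=\pm s\bb_j$. This gives the displayed inequality. The case $i=j$ cannot occur, because entire weights on $\R$ are balanced by Theorem \ref{criteria}(i). The last assertion is Theorem \ref{converse}.
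\end{proof}

For instance, $w(\xi)=\exp(-\sum_j|\xi_j|^{p_j})$ with all $p_j>1$ is balanced, already by Theorem \ref{criteria}(iii). If $p_i<p_j$, testing the definition of $\G(w)$ on $\xi=s\bb_i$ shows that $A_{ij}=0$ for every $A\in\G(w)$. So (C) fails for this weight.

\subsection{An example at the critical rate of decay}\label{sec:example}

We now finish the proof of Theorem \ref{criteria}. Let $d\ge2$ and $a>0$. Write $\xi=(\xi',\xi_d)$, and put
\begin{equation}\label{example}
w(\xi):=\exp\big(-|\xi'|^2-q(\xi_d)\big),\qquad q(s):=2a(1+|s|)\log(1+|s|).
\end{equation}
This weight is even, log-concave and entire. Since $|\xi|\le\sqrt2\max(|\xi'|,|\xi_d|)$, it satisfies $w(\xi)\le ce^{-a|\xi|\log|\xi|}$.

For $|p|\ge2a$ we have $q^*(p)=2ae^{|p|/(2a)-1}-|p|$. Lemma \ref{legendre} therefore gives
\[
\Phi(y)\ge\tfrac12q^*(2y_d)-C\ge e^{|y_d|/(2a)}-C .
\]
On the other hand, $\Phi(s\bb_1)=s^2$. So \eqref{shear} holds with $u=\bb_1$ and $\ell=\bb_d/(4a)$. As $\ell\cdot u=0$, we may take $\varepsilon=\frac12$ in \eqref{sine}. We conclude that
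\[
f(x)=\frac{x}{24}+\frac16\sin\Big(\frac{x_d}{16a}\Big)\bb_1
\]
induces a bounded composition operator on $H_w$. This proves the last assertion of Theorem \ref{criteria}.

The weight \eqref{example} satisfies (A). According to \cite[Theorem 2 and Section 4.4]{IIS}, it also satisfies (B). So (C), unlike (B), cannot simply be deleted from the theorem of \cite{IIS}.

Finally, we show that regularity cannot be omitted from Theorem \ref{converse}. Take $d=2$ in \eqref{example}, and let
\[
w_+:=w\,\mathbf 1_{\{\xi_2\ge0\}}.
\]
Then $\Phi_{w_+}=\Phi_w$, so $w_+$ is unbalanced. Nevertheless, every admissible map $f$ for $w_+$ is affine. Indeed, \eqref{rankone} gives $V_1=\R\bb_1$. By Theorem \ref{structure}, the extension of $f$ has the form
\[
F(z)=\big(\alpha z_1+g(z_2),\ \beta z_2+b\big),
\]
with $\alpha,\beta,b$ real and $g$ entire and real on $\R$. Apply $\|\ee_{F(z)}\|\le\|K_f\|\,\|\ee_z\|$ in $L^2(w_+)$ at $z=(0,\zeta)$, where $s:=\im\zeta\ge0$. We obtain
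\[
e^{(\im g(\zeta))^2}\int_0^\infty e^{-2\beta s\tau-q(\tau)}\dd\tau\le C\int_0^\infty e^{-2s\tau-q(\tau)}\dd\tau\le\frac{C}{1+s}.
\]
The integral on the left is at least $c/(1+s)$, as one sees by keeping only $0\le\tau\le1/(1+s)$. So $\im g$ is bounded in the upper half-plane, and by reflection in all of $\C$. Hence $g$ is constant and $f$ is affine.

\end{document}
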